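\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\vF}{\vec{\mathcal{F}}}
\newcommand{\vS}{\vec{\mathcal{S}}}

\title[Orientations with no strongly connected tournaments]{Counting orientations with no strongly connected tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botler, Hoppen and Mota proved that, for $k\geq 4$, the Tur\'an graph $T_{k-1}(n)$ has more orientations without a strongly connected $K_k$ than any other graph of order~$n$. The one exception is $n=k=4$, where $K_4$ takes its place with $40$ such orientations. We give a short inductive proof of this theorem, including the uniqueness of the extremal graphs. It works directly with arbitrary graphs and uses neither symmetrization nor a computer.
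\end{abstract}

\maketitle

\section{Introduction}

Fix a family $\vF$ of oriented graphs, and call an oriented graph \emph{$\vF$-free} if no member of $\vF$ occurs in it as a subgraph. We write $D(G,\vF)$ for the number of $\vF$-free orientations of a graph $G$, and $D(n,\vF)$ for the largest value of $D(G,\vF)$ over graphs of order $n$. The graphs attaining this value are \emph{$\vF$-extremal}.

Let $T_{r}(n)$ be the \emph{Tur\'an graph}, that is, the complete $r$-partite graph of order $n$ whose parts differ in size by at most one, and let $t_r(n)$ be its number of edges. If $\vF$ consists of tournaments of order $k$, then all orientations of $T_{k-1}(n)$ are $\vF$-free, and so $D(n,\vF)\geq 2^{t_{k-1}(n)}$.

Alon and Yuster~\cite{AY} showed that, once $n$ is large, this bound is sharp even if only one tournament is forbidden. Buci\'c, Janzer and Sudakov~\cite{BJS} obtained an exact result for directed odd cycles, again for large $n$, and estimates for general oriented graphs. For the directed triangle $\vec C_3$, Ara\'ujo, Botler and Mota settled all values of $n$.

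\begin{theorem}[\cite{ABM}]\label{thm:triangle}
The equality $D(n,\{\vec C_3\})=\max\{n!,\,2^{\lfloor n^2/4\rfloor}\}$ holds for every positive integer $n$.
\end{theorem}

Botler, Hoppen and Mota~\cite{BHM} did the same for the family $\vS_k$ of strongly connected tournaments of order $k\geq 4$. They proved that $T_{k-1}(n)$ is the unique $\vS_k$-extremal graph unless $n=k=4$, when $K_4$ is. Our aim is a simpler proof of their result, which is stated below as Theorem~\ref{thm:main}.

The proof in~\cite{BHM}, the only earlier one known to us, begins by using Zykov symmetrization and H\"older's inequality to show that extremal graphs are complete multipartite. It then deletes a clique of order $k$ or $k+1$ and applies induction. The induction is closed by three propositions on Tur\'an numbers, each proved by cases on $n$ modulo $k-1$, and by a computer check for $k=4$ and $n\leq 8$.

We keep the clique deletion of~\cite{BHM}, an idea that goes back to Tur\'an~\cite{Tu} and also appears in~\cite{ABM}. We also keep the count in~\cite{BHM} of the ways to attach one vertex to an oriented clique. The savings come from four observations.
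\begin{enumerate}
\item Clique deletion needs no multipartite structure. It gives a strict bound for every graph containing $K_k$, so uniqueness follows from Tur\'an's theorem and the symmetrization can be omitted.
\item One averaging inequality (Lemma~\ref{lem:merge}) replaces the three propositions. With it, the arithmetic of the induction step becomes $3^3<2^5$ and $5^3<2^7$.
\item For $k\geq 5$, the required bound for $K_{k+1}$ follows in one line from the bound for $K_k$. Hence there is no need to attach two vertices at once, as in~\cite[Lemma~3.4]{BHM}.
\item For $k=4$, the exceptional value $40$ exceeds $2^{t_3(4)}=2^{\lfloor 16/3\rfloor}$, but not $2^{16/3}$. This fact and a count on five vertices replace the computer check.
\end{enumerate}

The only results we use without proof are Tur\'an's theorem and the existence of Hamilton paths in tournaments. Section~\ref{sec:turan} contains the averaging inequality, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:final} discusses the scope of the argument.

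\section{Merging Tur\'an graphs}\label{sec:turan}

Tur\'an's theorem~\cite{Tu} states that a $K_k$-free graph of order $n$ has at most $t_{k-1}(n)$ edges, with equality only for $T_{k-1}(n)$. We use the standard values
\[
t_{k-1}(k)=\binom k2-1,\qquad
t_{k-1}(k+1)=\binom{k+1}2-2,\qquad
t_3(n)=\Big\lfloor \frac{n^2}{3}\Big\rfloor\geq\frac{n^2-1}{3},
\]
together with the following elementary inequality.

\begin{lemma}\label{lem:merge}
For all integers $r\geq 1$ and $s,m\geq 0$,
\[
t_r(s+m)\geq t_r(s)+t_r(m)+\Big(1-\frac1r\Big)sm.
\]
\end{lemma}

\begin{proof}
Take disjoint copies of $T_r(s)$ and $T_r(m)$, match their $r$ (possibly empty) parts uniformly at random, and merge the matched parts. Two vertices from different copies end up in different parts with probability $1-1/r$. So the right-hand side is the expected number of edges in the resulting complete $r$-partite graph, which never has more than $t_r(s+m)$ edges.
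\end{proof}

\section{Forbidding strongly connected tournaments}\label{sec:main}

From now on $k\geq 4$. We put $S_k(G)=D(G,\vS_k)$ and $S_k(n)=D(n,\vS_k)$, and we write $x\to y$ for an edge oriented from $x$ to $y$.

Our first lemma is a form of the pancyclicity of strongly connected tournaments~\cite{HM}. Its proof is adapted from that of~\cite[Lemma~3.2]{BHM}.

\begin{lemma}\label{lem:cycle}
An $\vS_k$-free tournament has no directed cycle of length at least $k$.
\end{lemma}

\begin{proof}
Otherwise, let $x_1\cdots x_\ell$ be a shortest such cycle. Clearly $\ell>k$. For $1\leq i\leq k-2$ we have $x_{i+2}\to x_i$, since otherwise the cycle could skip $x_{i+1}$. The overlapping directed triangles $x_ix_{i+1}x_{i+2}$ then make the tournament on $x_1,\dots,x_k$ strongly connected, a contradiction.
\end{proof}

Next we count the ways to attach a vertex to an oriented clique, following~\cite[Lemma~3.3]{BHM}.

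\begin{lemma}\label{lem:extend}
Let $d\geq k-2$, and let $u$ be a vertex of a graph $H$ whose neighborhood $N$ is a clique of order at most $d$. Any orientation of $H-u$ has at most
\[
(d-k+4)\,2^{k-3}
\]
extensions to an $\vS_k$-free orientation of $H$. It has at most two if $|N|=k-1$ and the tournament on $N$ is strongly connected.
\end{lemma}

\begin{proof}
The bound increases with $d$ and equals $2^{d}$ for $d=k-2$, so we may assume that $|N|=d$. Every tournament has a directed Hamilton path~\cite{Re}; let $v_1\to\dots\to v_d$ be one in~$N$.

At most $2^{k-2}$ extensions have $v_i\to u$ for all $i\leq d-k+2$. In any other extension, take the least $i$ with $u\to v_i$, so that $i\leq d-k+2$. Then $u\to v_j$ for every $j\geq i+k-2$, since otherwise the cycle $uv_i\cdots v_j$ contradicts Lemma~\ref{lem:cycle}. Thus $i$ determines all edges at $u$ except those to $v_{i+1},\dots,v_{i+k-3}$, and there are at most $2^{k-2}+(d-k+2)2^{k-3}$ extensions in all.

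For the last assertion, note that $N\cup\{u\}$ is strongly connected unless $u$ is a source or a sink.
\end{proof}

We now deal with the two cliques that will be deleted. The bounds appear in~\cite[Section~3]{BHM}, and the recursion below is a shortened form of the one in~\cite[Lemma~3.5]{BHM}.

\begin{lemma}\label{lem:cliques}
We have $S_4(K_4)=40$. If $s\in\{k,k+1\}$ and $s\geq 5$, then $S_k(K_s)<2^{t_{k-1}(s)}$.
\end{lemma}

\begin{proof}
Let $p_k$ be the probability that a uniformly random orientation of $K_k$ is not strongly connected, that is, has a cut whose edges all point the same way. For $k\leq 5$, one side of any cut has at most two vertices, so this happens exactly when there is a source or a sink. There is at most one of each, and inclusion--exclusion gives
\[
p_k=\frac{2k}{2^{k-1}}-\frac{k(k-1)}{2^{2k-3}}\qquad\text{for }k\in\{4,5\}.
\]
Hence $p_4=5/8$, which means that $S_4(K_4)=40$, and $p_5=15/32<1/2$.

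For $k\geq 6$, condition on the orientation of a fixed $K_{k-1}$. Lemma~\ref{lem:extend} with $d=k-1$ gives $p_k\leq \frac34p_{k-1}+2^{2-k}$, which by induction is less than $\frac38+\frac1{16}<\frac12$. So $S_k(K_k)<2^{\binom k2-1}=2^{t_{k-1}(k)}$ for all $k\geq 5$. For these $k$, Lemma~\ref{lem:extend} with $d=k$ then gives
\[
S_k(K_{k+1})\leq 2^{k-1}S_k(K_k)<2^{\binom{k+1}2-2}=2^{t_{k-1}(k+1)}.
\]

It remains to bound $S_4(K_5)$. There are $120$ transitive orientations of $K_5$. Every other $\vS_4$-free orientation contains a directed triangle $Q$, which can be chosen in $20$ ways. Each of the two remaining vertices $x,y$ has all its edges to $Q$ pointing the same way. Together with the edge $xy$, this leaves $8$ choices. Two of them, $x\to Q\to y\to x$ and its reverse, contain a directed $5$-cycle and are excluded by Lemma~\ref{lem:cycle}. Hence $S_4(K_5)\leq 120+20\cdot 6<2^8=2^{t_3(5)}$.
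\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Botler, Hoppen and Mota~\cite{BHM}]\label{thm:main}
Let $k\geq 4$ and $n\geq 0$. If $(n,k)\neq(4,4)$, then $S_k(n)=2^{t_{k-1}(n)}$, and this maximum is attained only by $T_{k-1}(n)$. In the remaining case $S_4(4)=40$, and this maximum is attained only by $K_4$.
\end{theorem}

\begin{proof}
The case $n=k=4$ follows from Lemma~\ref{lem:cliques}, since a graph of order four other than $K_4$ has at most $2^5$ orientations. For the other cases we fix $k$ and use induction on $n$.

Let $G$ have order $n$. If $G$ is $K_k$-free, as it must be when $n<k$, then by Tur\'an's theorem $S_k(G)=2^{|E(G)|}\leq 2^{t_{k-1}(n)}$, with equality exactly for $T_{k-1}(n)$. So we assume that $G$ contains $K_k$, and hence that $n\geq 5$, and we show that $S_k(G)<2^{t_{k-1}(n)}$.

Let $K$ be a clique of order $s=k+1$ in $G$ if there is one, and of order $s=k$ otherwise. Put $m=n-s$. If $s=k$, then each vertex outside $K$ has at most $k-1$ neighbors in $K$. By Lemma~\ref{lem:extend}, once $K$ is oriented, there are at most $c$ ways to orient the edges between $K$ and a given outside vertex without creating a member of $\vS_k$, where
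\[
c=\begin{cases}
3\cdot 2^{k-3}&\text{if }s=k,\\
5\cdot 2^{k-3}&\text{if }s=k+1.
\end{cases}
\]
Orienting first $K$, then the edges leaving $K$, and then $G-K$, we obtain
\begin{equation}\label{eq:delete}
S_k(G)\leq S_k(K_s)\cdot c^{\,m}\cdot S_k(G-K).
\end{equation}
Moreover,
\begin{equation}\label{eq:c}
c<2^{(1-\frac1{k-1})s}.
\end{equation}
Indeed, \eqref{eq:c} reads $3<2^{2-1/(k-1)}$ for $s=k$, and $5<2^{3-2/(k-1)}$ for $s=k+1$. It suffices to check these for $k=4$, where they say that $3^3<2^5$ and $5^3<2^7$.

If $k\geq 5$, then \eqref{eq:delete}, \eqref{eq:c}, Lemma~\ref{lem:cliques} and the induction hypothesis give
\[
\log_2 S_k(G)<t_{k-1}(s)+\Big(1-\frac1{k-1}\Big)sm+t_{k-1}(m).
\]
The right-hand side is at most $t_{k-1}(n)$ by Lemma~\ref{lem:merge}, as required.

Now let $k=4$. Since $40<2^{16/3}$ (this is $5^3<2^7$ again), the induction hypothesis gives $S_4(G-K)\leq 2^{m^2/3}$, even when $m=4$. If $s=5$, the same computation yields
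\[
\log_2 S_4(G)<8+\frac{10m}{3}+\frac{m^2}{3}=\frac{n^2-1}{3}\leq t_3(n).
\]

Finally, let $s=k=4$, so that $c=6$ and $m\geq 1$. We count more carefully at one vertex $u$ outside $K$. Let $H$ be the subgraph induced by $K$ and $u$. If $u$ has at most two neighbors in $K$, then $S_4(H)\leq 40\cdot 4=160$. Otherwise $H$ consists of a triangle and two non-adjacent vertices joined to all of it. The triangle has two cyclic and six transitive orientations, so $S_4(H)\leq 2\cdot 2^2+6\cdot 6^2=224$ by Lemma~\ref{lem:extend}. In either case \eqref{eq:delete} improves to
\[
S_4(G)\leq 224\cdot 6^{m-1}\cdot S_4(G-K).
\]
For $m=1$ this is $224<2^{8}=2^{t_3(5)}$, and for $m=2$ it is at most $224\cdot 6\cdot 2<2^{12}=2^{t_3(6)}$. For $m\geq 3$ we use $224\cdot 6^2=8064<2^{13}$ and \eqref{eq:c} to get
\[
\log_2 S_4(G)<13+\frac{8(m-3)}{3}+\frac{m^2}{3}=\frac{n^2-1}{3}\leq t_3(n).\qedhere
\]
\end{proof}

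\section{Final remarks and an open problem}\label{sec:final}

The proof never assumes that $G$ is extremal, so it also bounds the loss caused by a single copy of $K_k$. For $k\geq 5$, the left-hand side of \eqref{eq:c} divided by the right-hand side is at most $\max\{3\cdot 2^{-7/4},\,5\cdot 2^{-5/2}\}<0.9$. Keeping this factor for each of the $m\geq n-k-1$ vertices outside $K$, we find that every graph $G$ of order $n$ containing $K_k$ satisfies
\[
S_k(G)<0.9^{\,n-k-1}\cdot 2^{t_{k-1}(n)}.
\]

Inequality~\eqref{eq:c} fails for $k=3$, so the argument does not give Theorem~\ref{thm:triangle}. Nor does it apply to a single forbidden tournament, the subject of~\cite[Problem~4.1]{BHM}, because Lemma~\ref{lem:cycle} needs all of $\vS_k$ to be forbidden. One may ask how much of this family the theorem itself needs.

\begin{problem}
Let $k\geq 5$. For which families $\vF\subseteq\vS_k$ is $T_{k-1}(n)$ the unique $\vF$-extremal graph for every $n$?
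\end{problem}

\end{document}
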